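# The John–Nirenberg constant of BMO^p below p = 1, and endpoint estimates for p > 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slavin and Vasyunin showed that for $p\ge1$ the John–Nirenberg constant of $\mathrm{BMO}^p$ on an interval equals $\|1+\log t\|_{L^p(0,1)}$. We prove that this formula holds for all $p\ge 1/5$ and is false for $0<p\le1/10$. We also prove their conjecture that the constant is attained in the weak-type inequality for $p>2$. Finally, for $p>2$ we find the exact bound in the integral inequality when the norm is close to the critical value.

## 1. Introduction

For a real integrable function $\varphi$ on a bounded interval $I$ and $p>0$, put
$$
\|\varphi\|_p=\sup_{J\subset I}\big\langle|\varphi-\langle\varphi\rangle_J|^p\big\rangle_J^{1/p},
$$
where $J$ runs over subintervals and $\langle\cdot\rangle_J$ is the average over $J$. Define
$$
C(\varepsilon,p)=\sup_{\|\varphi\|_p\le\varepsilon}\big\langle e^{\varphi-\langle\varphi\rangle_I}\big\rangle_I,
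\qquad
\varepsilon_0(p)=\sup\{\varepsilon: C(\varepsilon,p)<\infty\}.
$$
The number $\varepsilon_0(p)$ is the *John–Nirenberg constant* of $\mathrm{BMO}^p$. Throughout, $X$ is an exponential random variable of mean $1$, and
$$
\omega=\omega(p)=(\mathbb E|X-1|^p)^{1/p}
=\Big[\frac pe\Big(\Gamma(p)-\int_0^1t^{p-1}e^t\,dt\Big)+1\Big]^{1/p}.
$$

### Known results

The identity $\varepsilon_0(p)=\omega(p)$ is due to Korenovskii [3] for $p=1$, Slavin and Vasyunin [8] for $p=2$, Slavin [7] for $1<p<2$, and Slavin and Vasyunin [9] for $p>2$. Stolyarov and Zatitskiy [10] transferred it to the line and the circle.

The weak-type inequality with the critical exponent,
$$
\frac1{|I|}\big|\{|\varphi-\langle\varphi\rangle_I|\ge\alpha\}\big|\le K e^{-\omega(p)\alpha/\|\varphi\|_p},\qquad\alpha\ge0, \tag{1}
$$
is known for $1\le p\le2$ [3, 7, 12]. The best $K$ is known for $p=1$ (Lerner [5]) and $p=2$ (Vasyunin and Volberg [12]). The formula
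$$
C(\varepsilon,p)=\frac{e^{-\varepsilon/\omega(p)}}{1-\varepsilon/\omega(p)} \tag{2}
$$
is known for $1<p\le2$ and $(2-p)\omega(p)\le\varepsilon<\omega(p)$ [7, 8].

For $p>2$, the paper [9] conjectures (1) and leaves $C(\varepsilon,p)$ undetermined for every $0<\varepsilon<\omega(p)$. To my knowledge both questions have remained open, and $\varepsilon_0(p)$ has not been determined for any $p<1$.

### New results

**Theorem 1.**

- (a) $\varepsilon_0(p)=\omega(p)$ for every $p\ge1/5$.
- (b) $\varepsilon_0(p)<\omega(p)$ for every $0<p\le1/10$.
- (c) $0.97\,\omega(p)\le\varepsilon_0(p)\le\omega(p)$ for every $p>0$.

**Theorem 2.** Inequality (1) holds for every $p\ge1/5$. One can take $K=e^2$ for $1/5\le p\le1$ and $K=2e^{p+1}$ for $p>1$.

**Theorem 3.** For every $p>2$ there is $\lambda_p<1$ such that (2) holds whenever $\lambda_p<\varepsilon/\omega(p)<1$. In this range, a function with $\|\varphi\|_p\le\varepsilon$ is extremal if and only if $\varphi-\langle\varphi\rangle_I$ is distributed as $(\varepsilon/\omega(p))(X-1)$.

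I do not determine the exact value of $\varepsilon_0(p)$ for $p\le 1/10$, the place in $(1/10,1/5)$ where the formula stops being valid, or the best $K$ and $\lambda_p$.

Sections 3 and 4 treat $p<1$. Sections 5 and 6 treat $p>1$ and are independent of them. Section 5 also gives a short proof of the lower bound in [9] without Bellman functions.

## 2. Tools

We use the following known results.

**Rising sun lemma** (F. Riesz; see [2, 4]). If $\psi\in L^1(I)$ and $y\ge\langle\psi\rangle_I$, there is an at most countable family of disjoint subintervals, on each of which $\psi$ has mean $y$, such that $\psi\le y$ a.e. outside their union $Q_y$. Its use for sharp BMO estimates goes back to Klemes [2] and Korenovskii [3].

**John–Nirenberg–Strömberg theorem** [1, 11]. We have $\varepsilon_0(p)>0$ for all $p>0$.

**The logarithm** ([7]; see [9, Lemma 4.1]). For $p\ge1$, the function $\log(1/t)$ on $(0,1)$ has $\|\log(1/t)\|_p=\omega(p)$.

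**Lorden's inequality** [6]. Let $S_n$ be the partial sums of independent copies of a positive random variable $Y$ with $\mathbb EY^2<\infty$. If $T\ge0$ and $\tau=\min\{n:S_n>T\}$, then $\mathbb ES_\tau\le T+\mathbb EY^2/\mathbb EY$.

To state the last result, write $\Omega(V)=\mathbb E|V-\mathbb EV|^p$, and use the same notation for the law of $V$. For $N>0$, the class of *$N$-admissible* laws is the smallest class that contains the point masses and has the following property. If $\mu_0,\mu_1$ belong to it and
$$
\Omega\big((1-t)\mu_0+t\mu_1\big)<N^p\quad\text{for all }t\in[0,1],
$$
then all these mixtures belong to it. Admissible laws are finitely supported. A random variable is called $N$-admissible if its law is.

**Gluing theorem** (Stolyarov and Zatitskiy). Every $N$-admissible law is the distribution of a function $\varphi$ on $(0,1)$ with $\|\varphi\|_p\le N$.

This is [10, Theorem 2.3 and Lemma 2.4], applied to the open set $\{\Omega<N^p\}$ of probability measures on a finite subset of $\mathbb R$. Those results hold for any open set containing the point masses, so they apply for all $p>0$.

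We also use five standard numerical values:
$$
\begin{gathered}
\mathbb E\log|X-1|=-\mathrm{Ei}(1)/e=-0.6971\ldots,\qquad
\mathbb E\log(1+X)=e\,\mathrm E_1(1)=0.5963\ldots,\\
\mathbb E\log(2+X)=\log2+e^2\mathrm E_1(2)=1.0544\ldots,\\
\Gamma(1.1)=0.951350\ldots,\qquad\Gamma(1.2)=0.918168\ldots
\end{gathered}
$$

For $0<p<1$ and $c\ge0$, let
$$
F(c)=\mathbb E|X-c|^p=e^{-c}\Big(\Gamma(p+1)+\int_0^ct^pe^t\,dt\Big).
$$
Then $F(1)=\omega^p$, $F'=c^p-F$, and $F''=pc^{p-1}-F'$. Hence $(e^cF'')'=p(p-1)c^{p-2}e^c<0$. Since $\omega\le\mathbb E|X-1|<1$ and $x^p\ge1+p\log x$, we obtain
$$
0<F'(1)=1-\omega^p<0.7p,\qquad F''(c)\ge F''(1)>0.3p\quad(0<c\le1). \tag{3}
$$

## 3. The lower bound for p < 1

Fix $0<p<1$. For $h\ge0$ define the convex function
$$
R(h)=\tfrac12\mathbb E(1+X-h)_+=
\begin{cases}1-h/2,&0\le h\le1,\\ \tfrac12e^{1-h},&h\ge1.\end{cases}
$$
Note that $R(h)\le\frac12e^{1-h}$ for all $h\ge0$. Put
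$$
G(c)=\tfrac12\big(\mathbb E(c+1+X)^p-c^p\big),\qquad
\beta^p=\min_{0\le c\le1}\big[F(c)+(1-c)G(c)\big].
$$
Thus $0<\beta\le\omega<1$.

**Proposition 4.** If $\langle\psi\rangle_I=0$ and $\|\psi\|_p\le\beta$, then
$$
\langle(\psi-h)_+\rangle_I\le R(h)\langle\psi_+\rangle_I\qquad\text{for all }h\ge0. \tag{4}
$$

The proof is a maximum principle. If (4) fails, we apply the rising sun lemma at a level where an exponentially weighted tail of $\psi$ is largest, and show that the oscillation at that level is too big.

Let $d\nu(h)=p(1-p)h^{p-2}\,dh$ on $(0,\infty)$. For $x\ge0$ we have $x^p=\int\min(x,h)\,d\nu(h)$. Therefore, for integrable $Z$,
$$
\mathbb EZ_+^p=\int\big(\mathbb EZ_+-\mathbb E(Z-h)_+\big)\,d\nu(h). \tag{5}
$$
The expression $\frac12\mathbb E[\min(c+1+X,h)-\min(c,h)]$ vanishes for $h\le c$ and equals $1-R(h-c)$ for $h\ge c$. Hence
$$
\int_c^\infty\big(1-R(h-c)\big)\,d\nu(h)=G(c). \tag{6}
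$$

**Lemma 5.** Let $\mathbb EZ=0$, $m=\mathbb EZ_+$, and $0<\rho\le1$. Suppose that
$$
\mathbb E(Z-h)_+\le me^{-\rho h}\quad(h\ge0),\qquad
\mathbb E(Z+h)_+\le me^h\quad(0\le h\le1). \tag{7}
$$
Then $\mathbb E|Z|^p\ge\rho\,\Gamma(p+1)/e$. If, in addition, $L(h)=\mathbb E(-Z-h)_+$ satisfies
$$
L(y+h)\le R(\rho h)L(y)\qquad(y,h\ge0), \tag{8}
$$
then $\mathbb E|Z|^p\ge\rho\beta^p$.

*Proof.* Since $\mathbb EZ=0$, we have $L(0)=m$ and
$$
0\le L(h)=\mathbb E(Z+h)_+-h\le me^h-h\qquad(0\le h\le1). \tag{9}
$$
Taking $h=1$ gives $m\ge1/e$. By (5), (7), and the inequality $1-e^{-\rho h}\ge\rho(1-e^{-h})$,
$$
\mathbb EZ_+^p\ge\rho m\,\Gamma(p+1). \tag{10}
$$
This proves the first assertion.

Now assume (8). By concavity, $1-R(\rho h)\ge\rho(1-R(h))$. If $m>1$, then (5), (6) and (8) give $\mathbb EZ_-^p\ge\rho G(0)$. Together with (10), this yields $\mathbb E|Z|^p\ge\rho(F(0)+G(0))\ge\rho\beta^p$.

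Otherwise $m=e^{-c}$ with $c\in[0,1]$. For $h\le c$, (9) gives
$$
L(0)-L(h)\ge e^{-c}-e^{h-c}+h=\mathbb E\min\big((c-X)_+,h\big).
$$
It also gives $L(c)\le1-c$. Since $e^{-c}=\mathbb E(c-X)_++1-c$, it follows from (8) that for $h>c$
$$
L(0)-L(h)\ge\mathbb E\min\big((c-X)_+,h\big)+\rho(1-c)\big(1-R(h-c)\big).
$$
Integrating against $\nu$, we get $\mathbb EZ_-^p\ge\mathbb E(c-X)_+^p+\rho(1-c)G(c)$. Inequality (10) says that $\mathbb EZ_+^p\ge\rho\,\mathbb E(X-c)_+^p$. Adding the two bounds finishes the proof. ∎

**Lemma 6.** Let $\langle\psi\rangle_I=0$, and suppose that (4) fails. Let $0<\rho\le1$ be such that $e^{\rho y}\langle(\psi-y)_+\rangle_I\to0$ as $y\to\infty$. Then there is $y_0\ge1$ such that $Z=\psi-y_0$, regarded as a random variable on $Q_{y_0}$ with normalized Lebesgue measure, satisfies $\mathbb EZ=0$, $\mathbb E|Z|^p\le\|\psi\|_p^p$, and (7).

*Proof.* The function $u(y)=\langle(\psi-y)_+\rangle_I/\langle\psi_+\rangle_I$ is convex, and $u(0)=1$. If $u(1)\le1/2$, then $u\le R$ on $[0,1]$. So (4) fails at some $y_1\ge1$, that is, $e^{y_1}u(y_1)>e/2$.

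Let $\theta(y)=\min\{y,\ y_1+\rho(y-y_1)\}$. The function $e^\theta u$ tends to $0$ at infinity. It therefore attains its maximum over $[0,\infty)$ at some $y_0$, and this maximum exceeds $e/2$. In particular $y_0\ne0$.

Suppose that $0<y_0<1$. Then $e^yu(y)$ has a local maximum at $y_0$, so $u'_+(y_0)\le-u(y_0)\le u'_-(y_0)$. By convexity $u'(y_0)=-u(y_0)$, and $1=u(0)\ge(1+y_0)u(y_0)$. Thus
$$
e^{y_0}u(y_0)\le \frac{e^{y_0}}{1+y_0}\le \frac e2,
$$
a contradiction. Hence $y_0\ge1$.

The slopes of $\theta$ lie in $[\rho,1]$, so maximality gives
$$
u(y_0+h)\le u(y_0)e^{-\rho h}\quad(h\ge0),\qquad u(y_0-h)\le u(y_0)e^h\quad(0\le h\le1).
$$
For every real $h$ we have $\int_{Q_{y_0}}(\psi-y_0-h)_+\le\int_I(\psi-y_0-h)_+$. At $h=0$ the two sides are equal and positive. This proves (7). The other two properties hold on each interval of $Q_{y_0}$, and hence on the union. ∎

*Proof of Proposition 4.* Let $P(N)$ be the statement that (4) holds for every interval and every mean-zero $\psi$ with $\|\psi\|_p\le N$.

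First, $P(N)$ holds if $N<\varepsilon_0(p)$ and $N^p<\Gamma(p+1)/e$. Indeed, in that case $e^\psi$ is integrable, so $e^y\langle(\psi-y)_+\rangle_I\to0$. If (4) failed, Lemma 6 with $\rho=1$ would contradict the first assertion of Lemma 5.

Suppose that $P(\beta)$ is false, and let $N$ be the supremum of the numbers for which $P$ holds. Applying (4) to $t\psi$ and letting $t\uparrow1$ shows that $P(N)$ holds. Thus $0<N<\beta$.

If $g$ has mean zero on an interval $J$ and $\|g\|_p\le N/\rho$, then
$$
\int_J(g-y-h)_+\le R(\rho h)\int_J(g-y)_+\qquad(y,h\ge0). \tag{11}
$$
To see this, apply $P(N)$ to $\rho(g-y)$ on each rising sun interval of $g$ at level $y$, and sum.

Choose $N'>N$ and $0<\rho<N/N'$ with $(N')^p<\rho\beta^p$. There is a mean-zero $\psi$ with $\|\psi\|_p\le N'$ for which (4) fails. By $P(N)$, we have $\langle(\psi-y)_+\rangle_I=O(e^{-yN/N'})$, so Lemma 6 applies. The resulting $Z$ satisfies (8), by (11) for $g=y_0-\psi$ on each interval of $Q_{y_0}$. Lemma 5 now gives
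$$
(N')^p\ge\mathbb E|Z|^p\ge\rho\beta^p,
$$
a contradiction. ∎

**Corollary 7.** If $\langle\psi\rangle_I=0$ and $\|\psi\|_p\le\beta$, then $|\{|\psi|\ge\alpha\}|\le e^{2-\alpha}|I|$ for all $\alpha\ge0$. In particular $\varepsilon_0(p)\ge\beta$.

*Proof.* Let $m=\langle\psi_+\rangle_I=\langle\psi_-\rangle_I$. Applying (4)–(6) to $\pm\psi$ gives $1\ge\langle|\psi|^p\rangle_I\ge2mG(0)\ge m$. Hence, for $\alpha\ge1$,
$$
\frac{|\{\pm\psi\ge\alpha\}|}{|I|}\le\langle(\pm\psi-\alpha+1)_+\rangle_I\le R(\alpha-1)\le\tfrac12e^{2-\alpha}.
$$
For $\alpha<1$ the claim is trivial. ∎

**Lemma 8.** We have $\beta=\omega$ for $1/5\le p<1$, and $\beta\ge0.97\,\omega$ for $0<p<1/5$.

*Proof.* Write $x=1-c$. Since $t^p$ is concave, $G$ is decreasing. By (3), $F$ is convex on $[0,1]$. Thus
$$
F(c)+xG(c)\ge\omega^p+x\big(G(1)-F'(1)\big).
$$
So $\beta=\omega$ whenever $G(1)\ge F'(1)$, that is, whenever
$$
\mathbb E(2+X)^p+2\,\mathbb E|X-1|^p\ge3. \tag{12}
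$$
The left side of (12) is convex in $p$ and equals $3$ at $p=0$. It therefore suffices to check $p=1/5$. Jensen's inequality gives $\mathbb E(2+X)^{1/5}>e^{0.21}>1.232$. Keeping five terms of the series below,
$$
\mathbb E|X-1|^{1/5}=\frac1e\Big(\Gamma(1.2)+\sum_{n\ge0}\frac1{n!\,(n+1.2)}\Big)>\frac{0.918+1.49}{e}>0.885.
$$
This proves (12) for $p\ge1/5$.

Now let $p<1/5$. By (3), $F(c)\ge\omega^p-0.7px+0.15px^2$. Using $c^p\le1-px$ and the concavity of $c\mapsto\mathbb E\log(c+1+X)$, we get
$$
2G(c)\ge p\big(\mathbb E\log(c+1+X)+x\big)\ge p\big(1.05(1-x)+0.59x+x\big).
$$
Therefore
$$
F(c)+xG(c)\ge\omega^p+p(0.42x^2-0.175x)\ge\omega^p-0.019p.
$$
By (3), $\omega^p\ge0.86$. Hence $(\beta/\omega)^p\ge1-0.03p\ge0.97^p$. ∎

Corollary 7 and Lemma 8 prove Theorem 2 for $p<1$, and the lower bounds in Theorem 1 for $p<1$.

## 4. The upper bounds for p < 1

We continue to assume $0<p<1$. The counterexample for small $p$ will be a logarithmic profile with rare negative logarithmic spikes inserted at every level.

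Subadditivity of $t^p$ and Jensen's inequality give
$$
|\Omega(V)-\Omega(V')|\le\big(2\,\mathbb E|V-V'|\big)^p. \tag{13}
$$
Let $U$ be uniform on $(0,1)$ and independent of $X$. Put
$$
V_{t,\ell}=\mathbf 1_{\{U<t\}}\min(X,\ell),\qquad(t,\ell)\in[0,1]\times[0,\infty].
$$
The parameter set is compact, and the family is continuous in $L^1$.

Let $\Phi(x)=|x|^p$ and $H_{t,\ell}(c)=\mathbb E|V_{t,\ell}-c|^p$. Since $\Phi'$ is locally integrable, for $0<c<\ell$ we have
$$
H'_{t,\ell}(c)=(1-t)\Phi'(c)-t\int_0^\ell\Phi'(x-c)e^{-x}\,dx-te^{-\ell}\Phi'(\ell-c), \tag{14}
$$
where the last term is absent if $\ell=\infty$. The substitution $x\mapsto x+c$ shows that $H'_{t,\ell}(c)\to F'(1)$ as $(t,\ell,c)\to(1,\infty,1)$.

**Lemma 9.** We have $\Omega(V_{t,\ell})\le\omega^p$, with equality only at $(t,\ell)=(1,\infty)$.

*Proof.* If $t=0$ or $\ell=0$, the oscillation is zero. Let $t>0$ and $0<\ell<\infty$. Put
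$$
m=\mathbb EV_{t,\ell}=t(1-e^{-\ell}),\qquad S=\int_0^\ell\Phi'(x-m)e^{-x}\,dx.
$$
Then $0<m<\min(1,\ell)$, and by (14),
$$
\frac{\partial_\ell\,\Omega(V_{t,\ell})}{te^{-\ell}}
=\Phi'(\ell-m)+H'_{t,\ell}(m)
=(1-te^{-\ell})\Phi'(\ell-m)+(1-t)\Phi'(m)-tS.
$$
We claim that this is positive. If $\ell\le2m$, pairing the points $m\pm r$ shows that $S\le0$. If $\ell>2m$, the same pairing and the decrease of $\Phi'$ on $(0,\infty)$ give
$$
S\le\Phi'(m)\Big[\int_{2m}^\ell e^{-x}dx-\int_0^m(e^{r-m}-e^{-r-m})\,dr\Big]
=\Phi'(m)\big(2e^{-m}-1-e^{-\ell}\big).
$$
Consequently
$$
(1-t)\Phi'(m)-tS\ge\Phi'(m)\big[(1-t)(1-m)+t(2-m-2e^{-m})\big]\ge0,
$$
because the concave function $2-m-2e^{-m}$ is nonnegative at $m=0$ and $m=1$.

Thus $\Omega(V_{t,\ell})$ is strictly increasing in $\ell$. Finally, $\Omega(V_{t,\infty})=(1-t)t^p+tF(t)$ has derivative $(1-t)F''(t)$, which is positive on $(0,1)$ by (3). ∎

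For integrable $Z$ independent of $(U,X)$, define
$$
\Lambda(Z)=\max_{t,\ell}\Omega(Z+V_{t,\ell}).
$$

**Lemma 10.** If $Z$ is $N$-admissible and $\Lambda(Z)<N^p$, then $\varepsilon_0(p)\le N$. Moreover, each $Z+V_{t,\infty}$ is an $L^1$ limit of $N$-admissible random variables.

*Proof.* Take any $h>0$ with $\Lambda(Z)+(2h)^p<N^p$, and put $X_k=h\min(\lfloor X/h\rfloor,k)$. We show by induction that $Z+X_k$ is $N$-admissible. This holds for $k=0$.

Suppose it holds for $k-1$. Admissibility is translation invariant, so $Z+h+X_{k-1}$ is $N$-admissible. The mixtures of its law with that of $Z$ are the laws of
$$
Z+\mathbf 1_{\{U<t\}}(h+X_{k-1}),\qquad0\le t\le1. \tag{15}
$$
The variable (15) differs from $Z+V_{t,kh}$ by at most $h$. By (13), its oscillation $\Omega$ is less than $N^p$. So all the variables (15) are $N$-admissible. By the memoryless property of $X$, the one with $t=e^{-h}$ has the law of $Z+X_k$. This completes the induction.

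The gluing theorem now gives
$$
C(N,p)\ge\mathbb Ee^{Z-\mathbb EZ}\;\mathbb Ee^{X_k-\mathbb EX_k}\ge e^{-1-h}\,\mathbb Ee^{\min(X,kh)}\longrightarrow\infty\qquad(k\to\infty).
$$
For the last assertion, let $h\to0$ and $kh\to\infty$ in (15). ∎

By Lemma 9, we may apply Lemma 10 with $Z=0$ and any $N>\omega$. This gives $\varepsilon_0(p)\le\omega$. Together with Section 3 and the known case $p\ge1$, it proves Theorem 1(a) and (c).

*Proof of Theorem 1(b).* We show that $\varepsilon_0(p)<\omega$ whenever
$$
\mathbb E(1+X)^p+\mathbb E|X-1|^p<2. \tag{16}
$$
Let $(U',X')$ be an independent copy of $(U,X)$, and set
$$
d(\xi)=\mathbb E|X-1-\xi X'|^p-\omega^p-\xi F'(1).
$$
The variable $X-X'$ is distributed as $X$ with an independent symmetric sign. Since $F'(1)=1-\omega^p$, condition (16) says exactly that $d(1)<0$. Fix $\xi\in(0,1)$ with $d(\xi)<0$, and put
$$
Z_\eta=-\xi X'\mathbf 1_{\{U'<\eta\}}.
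$$

We claim that $\Lambda(Z_\eta)<\omega^p$ for all small $\eta>0$. If not, there are $\eta_n\downarrow0$ and $V_n=V_{t_n,\ell_n}$ with $\Omega(V_n+Z_{\eta_n})\ge\omega^p$. By (13), compactness, and Lemma 9, we have $(t_n,\ell_n)\to(1,\infty)$.

Write $H_n=H_{t_n,\ell_n}$, $m_n=\mathbb EV_n$, and $c_n=m_n-\xi\eta_n$. Lemma 9 gives $H_n(m_n)\le\omega^p$, so
$$
0\le\frac{\Omega(V_n+Z_{\eta_n})-H_n(m_n)}{\eta_n}
=\frac{H_n(c_n)-H_n(m_n)}{\eta_n}-H_n(c_n)+\mathbb E|V_n-\xi X'-c_n|^p.
$$
By the mean value theorem and the remark after (14), the right side tends to $d(\xi)<0$. This contradiction proves the claim.

Fix such an $\eta$. Choose $N<\omega$ with $N>\xi\omega$ and $N^p>\Lambda(Z_\eta)$. By Lemma 10 with $Z=0$, the variable $X'\mathbf 1_{\{U'<\eta\}}$ is an $L^1$ limit of $(N/\xi)$-admissible functions of $(U',X')$. Multiplying by $-\xi$, we see that $Z_\eta$ is an $L^1$ limit of $N$-admissible ones. By (13), one of these approximants $Z$ satisfies $\Lambda(Z)<N^p$. Lemma 10 then gives $\varepsilon_0(p)\le N<\omega$.

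It remains to verify (16) for $0<p\le1/10$. Its left side is convex in $p$ and equals $2$ at $p=0$, so it suffices to check $p=1/10$. We have
$$
\mathbb E|X-1|^{1/10}=\frac1e\Big(\Gamma(1.1)+\sum_{n\ge0}\frac1{n!\,(n+1.1)}\Big)<\frac{0.95136+1.59699}{e}<0.93749,
$$
$$
\mathbb E(1+X)^{1/10}=e\Big(\Gamma(1.1)-\sum_{n\ge0}\frac{(-1)^n}{n!\,(n+1.1)}\Big)<e\,(0.95136-0.56051)<1.06245.
$$
In both series the terms with $n\ge9$ contribute less than $10^{-6}$. The two upper bounds add up to $1.99994<2$. ∎

## 5. The endpoint inequality for p > 1

The case $p=1$ of Theorem 2 is contained in [5], where $K=\frac12e^{4/e}$. From now on $p>1$. We normalize
$$
I=(0,1),\qquad\langle\varphi\rangle_I=0,\qquad\|\varphi\|_p\le\omega.
$$
Let $\varphi^*$ be the nonincreasing function with the same distribution as $\varphi$. The following lemma is a variant of Klemes's argument [2]. We need it only for intervals starting at $0$.

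**Lemma 11.** If $0<t\le1$ and $y=\langle\varphi^*\rangle_{(0,t)}$, then $\int_0^t|\varphi^*-y|^p\le\omega^pt$.

*Proof.* We may assume $t<1$ and $z:=\varphi^*(t)<y$, since the other cases are trivial. Let $Q=Q_y$ be the rising sun set of $\varphi$. On any set of measure greater than $t$, the mean of $\varphi$ is less than $y$. Hence $|Q|\le t$. Also
$$
\int_Q(y-\varphi)_+=\int_I(\varphi-y)_+=\int_0^t(y-\varphi^*)_+.
$$
The function $\Psi(x)=|x-y|^p-(y-z)^{p-1}(y-x)_+$ is nonnegative for $x\le z$, vanishes at $z$, and is nonpositive on $[z,y]$. Since $\varphi\le y$ a.e. outside $Q$,
$$
\int_Q\Psi(\varphi)\ge\int_{\{\varphi>z\}}\Psi(\varphi)=\int_0^t\Psi(\varphi^*).
$$
The two displays give $\int_0^t|\varphi^*-y|^p\le\int_Q|\varphi-y|^p\le\omega^p|Q|\le\omega^pt$. ∎

Put
$$
f(s)=\varphi^*(e^{-s}),\qquad a(s)=\mathbb Ef(s+X)=\langle\varphi^*\rangle_{(0,e^{-s})},\qquad A(s)=a(s)-s.
$$
The function $a$ is locally absolutely continuous on $[0,\infty)$, with $a(0)=0$ and $a'=a-f\ge0$ a.e. Lemma 11 becomes
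$$
\mathbb E|f(s+X)-a(s)|^p\le\mathbb E|X-1|^p\qquad(s\ge0). \tag{17}
$$
Conditioning on $X>r$ and using Jensen's inequality gives $0\le a(s+r)-a(s)\le\omega e^{r/p}$.

We linearize (17) at the logarithm. Let $\Phi(x)=|x|^p$ and $\kappa=\mathbb E\Phi''(X-1)$, and let $Y>0$ be a random variable with density
$$
g(r)=\kappa^{-1}\Phi''(r-1)e^{-r}.
$$
Define
$$
\sigma(s)=A(s)-\mathbb EA(s+Y),\qquad D(x,d)=\Phi(x+d)-\Phi(x)-\Phi'(x)d\ge0.
$$

**Lemma 12.** Fix $s\ge0$, and let $h(r)=A(s+r)-A(s)$ and $\Delta=h-h'$. Then
$$
\kappa\,\sigma(s)\ge\mathbb E\,D\big(X-1,\Delta(X)\big)\ge0.
$$

*Proof.* We have $f(s+r)-a(s)=r-1+\Delta(r)$ for a.e. $r$. Hence (17) says that
$$
\mathbb E\big[\Phi'(X-1)\Delta(X)\big]+\mathbb E\,D\big(X-1,\Delta(X)\big)\le0.
$$
The first term equals
$$
-\int_0^\infty\Phi'(r-1)\big(h(r)e^{-r}\big)'\,dr=\int_0^\infty\Phi''(r-1)h(r)e^{-r}\,dr=-\kappa\,\sigma(s).
$$
The boundary terms vanish because $h(0)=0$ and $|h(r)|\le r+\omega e^{r/p}$. ∎

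*Proof of Theorem 2 for $p>1$.* We first compute two moments of $Y$. Apply the identity $\mathbb Eu'(X-1)=\mathbb Eu(X-1)-u(-1)$ to the functions $(x+1)\Phi'(x)$, $(x+1)^2\Phi'(x)$, $x|x|^p$ and $|x|^p$. This gives
$$
\kappa\,\mathbb EY=p\omega^p,\qquad
\kappa\,\mathbb EY^2=p\big((p+1)\omega^p-1\big)-(\omega^p-1)\le p(p+1)\omega^p.
$$
Thus $\mathbb EY^2/\mathbb EY\le p+1$.

Fix $s,T\ge0$, and let $S_n$ and $\tau$ be as in Lorden's inequality. Since $\sigma\ge0$, the sequence $a(s+S_n)-a(s)-n\,\mathbb EY$ is a supermartingale. Stop it at $\min(\tau,n)$ and let $n\to\infty$. Monotone convergence, Wald's identity, and Lorden's inequality give
$$
a(s+T)-a(s)\le\mathbb Ea(s+S_\tau)-a(s)\le\mathbb E\tau\,\mathbb EY=\mathbb ES_\tau\le T+p+1.
$$
Therefore
$$
-T\le A(s+T)-A(s)\le p+1. \tag{18}
$$
Taking $s=0$ and using $f\le a$, we get $\varphi^*(t)\le\log(1/t)+p+1$. So $|\{\varphi\ge\alpha\}|\le e^{p+1-\alpha}$. The same holds for $-\varphi$, which proves (1) with $K=2e^{p+1}$. ∎

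## 6. The exact integral bound for p > 2

Let $p>2$ and keep the notation of Section 5. We prove that, for $\lambda<1$ close enough to $1$,
$$
\langle e^{\lambda\varphi}\rangle_I\le\frac{e^{-\lambda}}{1-\lambda}, \tag{19}
$$
with equality only if $A\equiv0$, that is, only if $\varphi^*(t)=\log(1/t)-1$. That function has norm $\omega$ and gives equality in (19). So this proves Theorem 3, with $\lambda=\varepsilon/\omega$.

Below, $b$, $c_i$ and $C_i$ are positive constants depending only on $p$.

**Step 1: $\sigma$ controls $A'$.** The quotient
$$
\frac{D(x,d)}{d^2}=\int_0^1(1-\theta)\Phi''(x+\theta d)\,d\theta
$$
is continuous and positive on $[-1,-\frac12]\times\mathbb R$. It tends to infinity as $|d|\to\infty$, uniformly in $x$. Hence it has a positive lower bound there, and Lemma 12 gives $\int_0^{1/2}\Delta^2\le C_1\sigma(s)$.

Since $h(0)=0$, we have $\|h\|\le\frac12\|h'\|$ in $L^2(0,\frac12)$. As $h'=h-\Delta$, this implies $\|h'\|\le2\|\Delta\|$. Thus
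$$
\int_s^{s+1/2}(A')^2\le4C_1\sigma(s)\qquad(s\ge0). \tag{20}
$$

**Step 2: replacing $Y$ by an exponential variable.** Let $q=\frac12(g+g*g)$ and $\bar q(r)=\int_r^\infty q$. The function $e^rq(r)$ is continuous and strictly positive on $[0,\infty)$. At infinity it is asymptotic to a positive multiple of $r^{2p-3}$. So $q$ and $\bar q$ are both comparable to $(1+r)^{2p-3}e^{-r}$.

We may therefore choose $b>0$ such that $k:=q-b\bar q\ge0$. Note that $\int_0^\infty k<1$. Define
$$
B(s)=\int_0^\infty A(s+r)\,be^{-br}\,dr,\qquad v=A-B.
$$
Then $B'=-bv$, and (18) gives $-(p+1)\le v\le1/b$. By Fubini's theorem,
$$
B(s)-\int_0^\infty B(s+r)q(r)\,dr=b\int_0^\infty v(s+r)\bar q(r)\,dr.
$$
Consequently
$$
v(s)-\int_0^\infty v(s+r)k(r)\,dr
=A(s)-\int_0^\infty A(s+r)q(r)\,dr
=\sigma(s)+\tfrac12\mathbb E\sigma(s+Y)\ge\sigma(s).
$$
This gives $\inf v\ge(\int k)\inf v$, so $v\ge0$. The same display then yields
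$$
0\le\sigma\le v\le1/b. \tag{21}
$$

**Step 3: a weighted estimate.** Let $\frac12\le\lambda<1$ and $\delta=1-\lambda$. Put
$$
w(s)=e^{\lambda A(s)-\delta s},\qquad w_0(s)=e^{\lambda B(s)-\delta s},\qquad\mathcal D=v(0)+\int_0^\infty w_0v.
$$
We have $w_0'=-(\delta+\lambda bv)w_0$, so $w_0$ decreases from $e^{-\lambda v(0)}$ to $0$. Since $0\le v(0)\le1/b$,
$$
\delta\int_0^\infty w_0=e^{-\lambda v(0)}-\lambda b\int_0^\infty w_0v\le1-c_1\mathcal D. \tag{22}
$$
Next, $w_0\le1$, and $w_0(x)\le2\int_{x-1/2}^xw_0$ for $x\ge\frac12$. By (20) and (21),
$$
\int_0^\infty w_0(A')^2\le\int_0^{1/2}(A')^2+2\int_0^\infty w_0(s)\int_s^{s+1/2}A'(x)^2\,dx\,ds\le8C_1\mathcal D.
$$
By (21), the function $w=w_0e^{\lambda v}$ satisfies $w\le w_0(1+C_2v)$ and $w\le C_2w_0$. Combining these bounds with (22), we obtain
$$
\delta\int_0^\infty w\big(1+(A')^2\big)\le1-(c_1-C_3\delta)\mathcal D. \tag{23}
$$
Set $\lambda_p=\max(\frac12,\,1-c_1/C_3)$, and let $\lambda_p<\lambda<1$. Then the right side of (23) is at most $1$, with equality only if $\mathcal D=0$.

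**Step 4: conclusion.** Since $f=s-1+A-A'$,
$$
\langle e^{\lambda\varphi}\rangle_I=\int_0^\infty e^{\lambda f(s)-s}\,ds=e^{-\lambda}\int_0^\infty we^{-\lambda A'}.
$$
We have $-\lambda A'\le1$, and $e^x\le1+x+x^2$ for $x\le1$. Also $\int_0^\infty w(\delta-\lambda A')=w(0)=1$. Therefore
$$
\int_0^\infty we^{-\lambda A'}
\le1+\lambda\int_0^\infty w+\lambda^2\int_0^\infty w(A')^2
\le1+\frac\lambda\delta=\frac1{1-\lambda},
$$
where the second inequality uses (23). This is (19).

Equality forces $\mathcal D=0$, hence $v\equiv0$. Then $A=B$ and $A'=-bv=0$, so $A\equiv0$. Theorem 3 is proved. ∎

**Remark.** The prefactor in Theorem 2 must grow exponentially in $p$, and Theorem 3 cannot hold for all $\varepsilon$. To see this, let $\chi(t)=\operatorname{sgn}t$ on $(-1,1)$.

Since $\|\chi\|_p\le2$, inequality (1) with $\alpha=1$ forces $K\ge e^{\omega(p)/2}$, and $\omega(p)\sim p/e$ as $p\to\infty$.

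A direct computation gives $\|\chi\|_3=1$, so $\|\chi\|_p^p\le\max(1,2^{p-3})<\omega^p$ for $p>2$. Hence $C(\varepsilon,p)\ge\cosh(\varepsilon/\|\chi\|_p)$. For small $\varepsilon>0$ this exceeds the right side of (2), which is $1+\varepsilon^2/(2\omega^2)+O(\varepsilon^3)$.
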